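\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IFl}{IFl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\title{Smooth blow up structures on projective bundles of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective variety of Picard number one. Suppose that its blow up along a smooth subvariety $W$ of codimension $c\ge 3$ is a $\PP^r$-bundle whose fibres are linear in $Y$. We show that if $r\ge\max\{3c,50\}$, then $Y$ is a projective space, a Grassmannian, or an even or odd symplectic Grassmannian, and we determine $W$. The base of the bundle is arbitrary, no global generation is assumed, and no conjecture is used.
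\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety of Picard number two has at most two elementary contractions. The simplest such contractions are projective bundles and smooth blow ups, and one would like a list of the varieties for which both are of these kinds. This paper is about the mixed case
\[
Y\xleftarrow{\ \phi\ }X\xrightarrow{\ \pi\ }Z,
\]
where $\phi$ is the blow up of a smooth subvariety $W$ of codimension $c$ and $\pi$ is a $\PP^r$-bundle.

Much is known about varieties with two projective bundle structures. Sato \cite{Sato} treated the case where both bases are projective spaces. Occhetta, Romano and Sol\'a Conde \cite{ORS} proved homogeneity when the two structures are mutually uniform. Rampazzo and Zhang \cite{RZ} recently settled the case of equal ranks.

In the mixed case, examples can be found in \cite{Ray,GN,BSV}, and others come from the drums of \cite{Pas,ORSW}. The classification results we know of all restrict one of the two ends. Li \cite{Li} takes $Y$ to be a projective space and $W$ of small dimension. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} take $r=1$ and $b_4(Z)=1$. Sarkar \cite{Sar}, whose work is our starting point, takes $Z$ to be a projective space. He obtains a list under Hartshorne's conjecture when $Y$ is also a projective space, and partial results for other $Y$.

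We allow both $Y$ and $Z$ to be arbitrary. In the spirit of Hartshorne's conjecture, we ask instead that the codimension of $W$ be small, in comparison with $r$. Write $\IG(k,n)$ for the variety of $k$-dimensional subspaces of $\CC^n$ that are isotropic for a skew form of maximal rank. Here $n$ may be even or odd.

\begin{maintheorem}\label{A}
Let $Y$ be a smooth complex projective variety of Picard number one and $W\subset Y$ a smooth subvariety of codimension $c\ge3$. Suppose that the blow up of $Y$ along $W$ is a $\PP^r$-bundle over a smooth projective variety $Z$, and that the ample generator of $\Pic Y$ has degree one on the lines in the fibres. If $r\ge\max\{3c,50\}$, then $(Y,W,Z)$ is one of the following triples, described in \S3.
\[
\begin{array}{lllll}
 & Y & W & Z & \\ \hline
(1) & \PP^{r+c-1} & \PP^{r-1} & \PP^{c-1} & \\
(2) & \Gr(c,n) & \Gr(c,n-1) & \Gr(c-1,n-1) & n=r+c\\
(3) & \IG(c,n) & \IG(c,n-1) & \IG(c-1,n-1) & n=r+2c-1\\
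(4) & \IG(r,n) & \IG(r-1,n-1) & \IG(r,n-1) & n=2r+c-1,\ c \text{ even}
\end{array}
\]
\end{maintheorem}

The degree one condition is the nonampleness hypothesis of \cite[Theorem B]{Sar}. Global generation, which is assumed there, is a consequence here. It also follows that $\pi\circ\phi^{-1}$ is a linear projection. Some restrictions on $r$ and $c$ are necessary: there are further infinite series with $r=c$ and with $c=2$ (Remark \ref{more}). We do not classify the varieties outside our range, and the constants $3$ and $50$ are not claimed to be optimal.

The main numerical input holds more widely. Let $h$ and $z$ be the ample generators of $\Pic Y$ and $\Pic Z$. Let $N$ be the normal bundle of $W$, and $d$ the degree of the exceptional divisor on the fibres of $\pi$. For $r\ge4$ we have $b_2(W)=1$, and we define $a$ and $b$ by
\[
c_1(\pi_*\phi^*\OO_Y(h))=az,\qquad c_1(N^*(dh))=bh.
\]

\begin{maintheorem}\label{B}
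Keep the hypotheses of Theorem \ref{A}, but assume only $c\ge2$ and $r\ge2c$. If $da>r+1$, then
\[
\frac{a}{r+1}\cdot\frac{b}{c}\le 1+\frac{2}{(da-r-1)^2}.
\]
\end{maintheorem}

Roughly, this is the condition for a $2\times2$ Cartan matrix not to be of hyperbolic type. For two projective bundles, an inequality of this kind is proved in \cite[Lemma 2.4]{RZ} by a maximum principle on a presentation of the cohomology ring. We extend that method to blow ups. The difficulty is that the relations are now rescaled instead of preserved.

We also borrow from \cite[Lemmas 2.7 and 2.8]{RZ} the comparison of tangent bundles along a family of lifts of a line, and the use of pencils of lines to detect projective spaces. A related Chern character computation appears in \cite{Fed}. The other new ingredient is Proposition \ref{core}, where an excess of lines on a cone forces a functional equation for Chern characters.

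\section{Notations, conventions and lemmas}

We work over $\CC$, and varieties are irreducible. $\PP(B)$ is the space of rank one quotients of $B$. Singular cohomology has complex coefficients, and a class in $H^{2k}$ has degree $k$. Pullbacks are usually omitted.

We shall use the following consequence of Zariski's main theorem. Suppose a subspace is chosen in each fibre of a vector bundle on a smooth projective variety. If these subspaces form a subbundle after pullback along a surjection from a reduced projective scheme, then they form a subbundle.

\medskip
\noindent\textbf{Setup.} Let $Y,W,X,Z$ be as in Theorem \ref{B}, so $c\ge2$ and $r\ge2c$. Both extremal rays of $X$ are $K_X$-negative, so $X$ is Fano. Hence $Y$ and $Z$ are rationally connected, and so are Fano with Picard group $\mathbb Z$. Let $D$ be the exceptional divisor. We denote by $f$ a line in a fibre of $\pi$ (a \emph{$\pi$-line}), and by $\ell$ a line in a fibre of $\phi$ (a \emph{$\phi$-line}). Since $h\cdot f=1$, we have
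\[
D=dh-z,\qquad z\cdot\ell=1,\qquad h\cdot\ell=z\cdot f=0,\qquad d\ge1 .
\]
The bundles $E=\pi_*\OO(h)$ and $G=N^*(dh)$ are nef. We have $X=\PP(E)$ with tautological class $h$, and $D=\PP(G)$ with tautological class $z$. Put
\[
K=\ker\bigl(\phi^*G\to\OO_D(z)\bigr)=\Omega_{D/W}(z).
\]
A fibre of $D\to Z$ is either a hypersurface of degree $d$ in $\PP^r$ or all of $\PP^r$. Computing $T_X|_D$ with the two relative Euler sequences gives, on $D$,
\begin{equation}\label{tangent}
\ch T_W+e^{z}\ch G^*+e^{dh-z}=\ch T_Z+e^{h}\ch E^*.
\end{equation}

\begin{lemma}\label{lefschetz}
The restriction $H^k(Y)\to H^k(W)$ is bijective for $k\le r-2$.
\end{lemma}

\begin{proof}
The nonempty fibres of $Y\setminus W=X\setminus D\to Z$ are smooth affine varieties of dimension $r$. The Leray spectral sequence gives $H^k_c(Y\setminus W)=0$ for $k<r$.
\end{proof}

So all Chern classes of $N$ come from $Y$ (for the top one, use the self-intersection formula). In particular $b$ is defined. Restricting $G$ to a general fibre of $D\to Z$ shows that $b$ is a nonnegative integer, and that $-K_W\equiv(r+1-d+b)h$.

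\begin{lemma}\label{chains}
In the notations of the setup:
\begin{enumerate}
\item[(i)] Any two points of $Z$ are joined by a chain of images of $\phi$-lines.
\item[(ii)] A vector bundle on $Z$ which is trivial on all $\phi$-lines is trivial.
\item[(iii)] If $2d\le r$, a vector bundle $B$ on $D$ which is trivial on all $\pi$-lines in $D$ is pulled back from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
These images form a proper covering family of irreducible curves, and $Z$ has Picard number one. So (i) holds, with chains of bounded length \cite[IV.4]{Kol}.

(ii) The chains of a given length from a fixed point form a projective scheme, which for large length surjects onto $Z$. The bundle becomes trivial on it. So the bundle and its dual are nef. On a simply connected projective manifold this forces triviality \cite[Theorem 1.18]{DPS}.

(iii) In a fibre of $D\to Z$, the union of the lines through a point is cut out by $d$ equations in $\PP^r$. So any two points of the fibre are joined by two lines. As in (ii), $B$ and $B^*$ are nef on every fibre, and $B$ is trivial on a general one.

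The tautological class $\xi$ of $\PP(B)$ is therefore nef over $Z$. Since $-K_D\equiv(r+1-d)h$ over $Z$, the class $\xi-K_{\PP(B)}$ is ample over $Z$. The basepoint-free theorem gives a contraction $\PP(B)\to P'$ over $Z$ such that $\xi$ descends to a relatively ample line bundle on $P'$. Constant sections over lines are contracted. Hence each $\PP(B_x)$ maps finitely onto the fibre of $P'$ over $\pi(x)$.

Thus $P'\to Z$ is an equidimensional morphism of normal varieties whose general polarized fibre is a projective space with $\OO(1)$. By \cite[Proposition 4.10]{AD}, $P'=\PP(A)$ for a vector bundle $A$, with $\xi$ tautological. The map $\pi^*A\to B$ generates $\xi$, so it is surjective. The ranks agree, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{pencil}
Let $V$ be a smooth projective variety with an ample divisor $L$. Consider an irreducible covering family of rational curves of $L$-degree one and anticanonical degree $\iota$, whose evaluation map has irreducible general fibre. Suppose that for general $v\in V$ there is a morphism $\gamma:(\PP^2,o)\to(V,v)$ which restricts to a member of the family on each line through $o$. Then
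\[
2\int_{\PP^2}\gamma^*\ch_2T_V\le\iota .
\]
If equality holds, a dense open subset of $V$ is a $\PP^{\iota-1}$-bundle, and every member of the family meeting it is a line in a fibre.
\end{lemma}

\begin{proof}
The family lies in an unsplit component $H$ of the space of rational curves. The normalized space $H_v$ of its members through $v$ is smooth and projective of dimension $\iota-2$. It is connected: the universal family over $H$ is irreducible, and our family singles out one component of $H_v$.

The tangent map from $H_v$ to the space of directions at $v$ is finite \cite{Keb}. Let $\psi$ be the pullback of the hyperplane class. With $p$ the projection from the universal curve, \cite[\S1]{AC} gives
\[
c_1(H_v)=p_*\mathrm{ev}^*\ch_2T_V+\tfrac{\iota-2}{2}\psi .
\]
The pencil of lines through $o$ has $\psi$-degree one. If $2\int\gamma^*\ch_2T_V\ge\iota$, then $K_{H_v}+(\iota-2)\psi$ is negative on it. By \cite[Theorem 1]{Fuj} this happens only for $(H_v,\psi)=(\PP^{\iota-2},\OO(1))$, and then equality holds. In that case the tangent directions form a linear space, and \cite[Theorem 1.1]{Ara} gives the bundle structure.
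\end{proof}

\begin{lemma}\label{degree}
In the notations of the setup, $2b\ge(c-1)(d-1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{pencil} to $Y$, the $\pi$-lines, and a general plane in a fibre of $\pi$. The cokernel of $T_X\to\phi^*T_Y$ is the bundle $K^*(dh)$ on $D$. Hence $\iota=r+1+d(c-1)$, and $2\ch_2T_Y$ has degree $r+1+d^2(c-1)-2db$ on the plane.
\end{proof}

\begin{lemma}\label{Pn}
\begin{enumerate}
\item[(i)] A nef bundle $B$ of rank $s$ and first Chern class $k$ on $\PP^n$ splits if $2s\le n$ and $2k\le n$.
\item[(ii)] A nonzero proper subbundle of $\Omega_{\PP^n}(1)$ is $\OO(-1)$, embedded by a nondegenerate skew form. In particular $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This combines standard results. Griffiths' vanishing theorem gives $H^i(B(m))=0$ for $i>0$ and $m\ge k-n$. For $m<-k$ the bundle $B^*(-m)=(\wedge^{s-1}B)(-m-k)$ is ample, so Le Potier's theorem and duality give $H^i(B(m))=0$ for $i\le n-s$. See \cite[\S7.3]{Laz} for both theorems. Hence $H^i(B(m))=0$ for all $m$ and all $0<i<s$. This is the splitting criterion of Evans and Griffith \cite{EG}.

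(ii) By \cite{DR} (see also \cite{GHS}), a nonzero proper algebraic subbundle of $T_{\PP^n}$ has corank one. So our subbundle is some $\OO(-m)$ with $m\ge1$. Then $c_n(\Omega(m+1))=(m^{n+1}+(-1)^n)/(m+1)$ vanishes, and $m=1$.
\end{proof}

We come to the maximum principle. The proof of part (i) below is the argument of \cite[Lemma 2.4]{RZ}. Throughout, $t=(r+1)/2$.

\begin{lemma}\label{max}
For each $\delta>0$ there is a compact neighbourhood $\Omega$ of $0$ in $\CC^2$, stable under scalars of modulus at most one, such that every $(h_0,z_0)\in\Omega$ has the following properties.
\begin{enumerate}
\item[(i)] There are $h_1,\dots,h_r\in\CC$ with $h_0+\dots+h_r=az_0$ and $(h_i,z_0)\in(1+\delta)\Omega$.
\item[(ii)] If $z_0\ne dh_0$, there are $z_1,\dots,z_{c-1}\in\CC$ with $z_0+\dots+z_{c-1}=bh_0$ and $(h_0,z_i)\in s_i\Omega$, where
\[
s_i=\max\Bigl\{1,\Bigl|\frac{dh_0-z_i}{dh_0-z_0}\Bigr|\Bigr\}^{1/t}.
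\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose homogeneous generators $\alpha_0=1,\alpha_1,\alpha_2,\dots$ of $H^{2*}(W)$ as a module over $H^{2*}(Y)$. By Lemma \ref{lefschetz} we can take $\deg\alpha_i\ge t-1$ for $i\ge1$, and then all nonzero linear relations among the $\alpha_i$ have degree at least $t-1$. Let $m_i\in H^{2*}(X)$ be the pushforward of $\phi^*\alpha_i$ from $D$, so $m_0=D$.

Let $y$ be a list of generators of $H^{2*}(Y)$ containing $h$. Let $u$ be a list which together with $z$ generates $H^{2*}(Z)$. Consider the graded polynomial ring $P=\CC[y,m,u]$, and put $z=dh-m_0\in P$. Represent $c_k(N)$ by $\nu_k\in\CC[y]$, with $\nu_1=(cd-b)h$, and put $q(T)=\sum_{k<c}\nu_k(-T)^{c-1-k}$.

The kernel $I$ of $P\to H^{2*}(X)$ is generated by a finite set $\Sigma$ of homogeneous elements of the following kinds.
\begin{enumerate}
\item[(a)] The relations of $H^{2*}(Y)$, and the relations expressing each $u$ in terms of $y$ and $m$.
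\item[(b)] $\sum p_i(y)m_i$, where $\sum p_i\alpha_i=0$. These have degree at least $t$.
\item[(c)] $m_im_k-m_0\sum p_n(y)m_n$, where $i,k\ge1$ and $\alpha_i\alpha_k=\sum p_n\alpha_n$. These have degree at least $2t$.
\item[(d)] $m_iq(m_0)-p(y)$, where $p$ represents the pushforward of $\alpha_i$ to $Y$.
\end{enumerate}
Indeed, these lie in $I$, the last by the key formula for blow ups. Modulo them, every polynomial reduces to a normal form in $H^{2*}(Y)\oplus\bigoplus_{k=0}^{c-2}D^k\cdot H^{2*}(W)$, and this direct sum is $H^{2*}(X)$.

Let $B_\epsilon\subset\operatorname{Spec}P$ be the set where $|g|\le\epsilon$ for all $g\in\Sigma$. Since $P/I$ is finite dimensional, $B_\epsilon$ is compact and shrinks to the origin as $\epsilon\to0$. Let $\Omega$ be its image under $(h,z)$, for $\epsilon$ small. Scalars act on $\operatorname{Spec}P$ through the grading. Fix $w\in B_\epsilon$ over $(h_0,z_0)$.

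(i) The ideal $I$ has a second generating set $\Sigma'$. It consists of the relations of $H^{2*}(Z)$, the projective bundle relation $F(h)=h^{r+1}-azh^r+\cdots$ with coefficients in $\CC[z,u]$, and the relations expressing the remaining variables in terms of $z,u,h$.

Keep $z$ and $u$ fixed, and replace $h_0$ by any of the $r+1$ roots $h_i$ of $F(T)=F(h_0)$. These roots have sum $az_0$. Adjust the remaining coordinates so that no element of $\Sigma'$ changes its value. The new point $w'$ tends to $0$ with $\epsilon$, uniformly in $w$. Writing $g\in\Sigma$ as $\sum_{g'\in\Sigma'}p_{g'}g'$, we get
\[
g(w')-g(w)=\sum\bigl(p_{g'}(w')-p_{g'}(w)\bigr)g'(w)=o(\epsilon).
\]
So $w'\in B_{(1+\delta)\epsilon}\subset(1+\delta)B_\epsilon$ for small $\epsilon$.

(ii) Let $D_0=m_0(w),D_1,\dots,D_{c-1}$ be the roots of $Tq(T)=D_0q(D_0)$. Their sum is $\nu_1(w)$, so the numbers $z_i=dh_0-D_i$ have sum $bh_0$. Put $\lambda=D_i/D_0$. Keep $y$ fixed, multiply every $m_k$ by $\lambda$, and adjust $u$ so that the relations (a) keep their values. Then the relations (d) keep their values as well. Those in (b) are multiplied by $\lambda$, and those in (c) by $\lambda^2$. By the degree bounds, the new point lies in $s_iB_\epsilon$.
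\end{proof}

Every nonzero multiple of $\Omega$ has the same properties. The next two lemmas deal with $d=1$ and $a$ close to $r$, where Theorem \ref{B} says little.

\begin{lemma}\label{subbundle}
Suppose $d=1$ and $E|_\ell$ has only summands $\OO$ and $\OO(1)$, for every $\phi$-line $\ell$. Then $D\to Z$ is a $\PP^{r-1}$-bundle and $(a-1)b\le rc$.
\end{lemma}

\begin{proof}
$D$ is given by a nonzero section of $E(-z)$. On each $\ell$ this section vanishes either everywhere or nowhere. So it vanishes nowhere by Lemma \ref{chains}(i), and $D=\PP(E/\OO(z))$.

Present $H^{2*}(D)$ using generators of $H^{2*}(Z)$ and $H^{2*}(W)$, and define $\Omega$ as before. The proof of Lemma \ref{max}(i) now applies to both projections of $D$. Apply it to each in turn, starting at a point where $|z|$ is maximal and choosing a root of largest modulus. This gives $\frac{a-1}{r}\cdot\frac bc\le(1+\delta)^2$ for every $\delta>0$.
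\end{proof}

\begin{lemma}\label{done}
Suppose $d=1$ and $r\ge50$. If $a>r$, then $b/c<4/3$. If $a=r$, then $b/c<13/5$.
\end{lemma}

\begin{proof}
Suppose $\mu=b/c$ violates the bound. Maximize $|h||z|^{t-1}$ on $\Omega\cap\{|z|\ge\mu|h|\}$. After rescaling $\Omega$, the maximum is attained at a point $(h_0,1)$ with $0<|h_0|\le1/\mu$.

Take $h_1,\dots,h_r$ as in Lemma \ref{max}(i), so that $\sum_{i\ge1}(h_i-1)=a-r-h_0$. Discard the terms of modulus less than $|h_0|/(4r)$. This changes the sum by less than $|h_0|/4$. The remaining sum is therefore nonzero, with real part at least $a-r-5/(4\mu)$. So one of the remaining $h_i$ has $\re h_i>1$ if $a>r$, and $\re h_i\ge1-5/(4\mu)$ if $a=r$. In both cases
\[
|h_i-1|\ge|h_0|/(4r),\qquad |h_i|\ge1/2,\qquad \mu|h_i|\ge4/3 .
\]
Lemma \ref{max}(ii) gives $z'$ with $|z'|\ge\mu|h_i|$ and $(h_i,z')\in(1+\delta)s\Omega$, where $s^t\le8r|z'|/|h_0|$. By maximality,
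\[
|h_i||z'|^{t-1}\le(1+\delta)^ts^t|h_0|\le8r(1+\delta)^t|z'|.
\]
Letting $\delta\to0$, we get $(4/3)^{t-2}\le16r$. This is false for $r\ge50$.
\end{proof}

\section{Examples}

None of the following constructions is new. The varieties $\IG(k,n)$ that occur are smooth of Picard number one; for odd $n$ see \cite{Mih}.

\begin{example}\label{ex1}
The blow up of $\PP^{r+c-1}$ along a linear $\PP^{r-1}$ is a $\PP^r$-bundle over $\PP^{c-1}$.
\end{example}

\begin{example}\label{ex2}
Let $H\subset\CC^n$ be a hyperplane and $2\le c<n$. The blow up of $\Gr(c,n)$ along $\Gr(c,H)$ is a $\PP^{n-c}$-bundle over $\Gr(c-1,H)$.
\end{example}

\begin{example}\label{ex3}
Let $n>2c\ge4$, and let $H\subset\CC^n$ be a hyperplane on which the skew form has maximal rank. The blow up of $\IG(c,n)$ along $\IG(c,H)$ is a $\PP^{n-2c+1}$-bundle over $\IG(c-1,H)$.
\end{example}

\begin{proof}
In both examples the centre is the zero scheme of a regular section of the dual tautological bundle. So the blow up is the variety of pairs $(A,U)$ with $\dim A=c-1$ and $A\subset U\cap H$. The fibre over $A$ is the space of lines in $\CC^n/A$, respectively in $A^\perp/A$.
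\end{proof}

\begin{example}\label{ex4}
Let $2\le r\le m$, and write $\CC^{2m+1}=\CC^{2m}\oplus\CC v$, where $v$ spans the kernel of the form. The subspaces containing $v$ form a copy of $\IG(r-1,2m)$ of codimension $2m-2r+2$ in $\IG(r,2m+1)$. The blow up along it is a $\PP^r$-bundle over $\IG(r,2m)$.
\end{example}

\begin{proof}
The blow up is the variety of pairs $(U,U')$ with $U'\in\IG(r,2m)$ and $U$ a hyperplane in $U'\oplus\CC v$. This is the description of $\IG(r,2m+1)$ as a drum \cite{Pas,ORSW}.
\end{proof}

\begin{remark}\label{more}
The blow up of a smooth quadric $Q^{2c}$ along a linear $\PP^c$ is a $\PP^c$-bundle over $\PP^c$ \cite{BSV}. So Theorem \ref{A} fails for $r=c$.

It also fails for $c=2$. Let $Z$ be a general hyperplane section of $\IG(r+1,2r+2)$, and $X$ its preimage in the isotropic flag variety $\IFl(r,r+1;2r+2)$. Then $X$ is a $\PP^r$-bundle over $Z$. It is also the blow up of $\IG(r,2r+2)$ along the zero locus of a general section of a globally generated bundle of rank two. Here $d=2$.
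\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\eta=da/(r+1)-1>0$, and suppose that $\frac{a}{r+1}\cdot\frac bc=1+\theta$ with $\theta>0$. Rescale $\Omega$ so that the maximum of $|z|$ on it is $1$.

By Lemma \ref{max}(i) there is $(h',1)\in(1+\delta)\Omega$ with $\re h'\ge a/(r+1)$. Then $|dh'-1|\ge\eta$. Lemma \ref{max}(ii) gives a number $z'$ with $\re z'\ge1+\theta$. Put $v=|z'-1|$, so that $|z'|^2\ge1+2\theta+v^2$. We obtain
\[
1+t\theta+tv^2/2\le|z'|^t\le(1+\delta)^t(1+v/\eta).
\]
In particular $v$ stays bounded as $\delta\to0$. In the limit,
\[
t\theta\le v/\eta-tv^2/2\le1/(2t\eta^2).
\]
Since $2t\eta=da-r-1$, this is the assertion.
\end{proof}

From now on $c\ge3$ and $r\ge\max\{3c,50\}$.

\begin{proposition}\label{lifts}
If $E|_\ell$ has at least two trivial summands for some $\phi$-line $\ell$, then $X$ is as in Example \ref{ex1}.
\end{proposition}

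\begin{proof}
Let $k\ge2$ be the largest number of trivial summands that occurs. Since $E|_\ell$ is nef of degree $a$, we have $k\ge r+1-a$.

The trivial quotient of rank $k$ gives a map $\ell\times\Pi\to X$, where $\Pi=\PP^{k-1}$ maps to linear subspaces of the fibres of $\pi$. The curves $\ell\times\{p\}$ have $h$-degree zero. So the image lies in $D$, and the map to $W$ factors through $\Pi$. Pull back \eqref{tangent}, use $z^2=0$, and compare the coefficients of $z$ and of $1$. Up to constant terms we get, on $\Pi$,
\begin{equation}\label{onPi}
\ch G^*=e^{dh}-ae^h,\qquad \ch T_W=(r+1+a)e^h-2e^{dh}.
\end{equation}
In particular $a=b+d$.

\textbf{Case 1:} $d\ge2$. On $\Pi$ we have $c(G^*)=(1+dh)/(1+h)^a$. Its coefficient in degree $i\ge1$ vanishes only if $a-1=(d-1)i$. But $G|_\Pi$ has a trivial quotient, so its Chern classes vanish in degrees $c$ and $c+1$. Hence $\dim\Pi\le c$, which gives $a\ge r-c$.

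Lemma \ref{degree} gives $a-1\le b(c+1)/(c-1)$. Therefore
\[
\frac a{r+1}\ge0.65,\qquad \frac bc\ge\frac{(r-c-1)(c-1)}{c(c+1)}\ge1.7,\qquad da-r-1\ge15 .
\]
For the middle estimate use $r\ge50$ if $c\le16$, and $r\ge3c$ otherwise. This contradicts Theorem \ref{B}.

\textbf{Case 2:} $d=1$ and $k=2$. Then $a\ge r-1$ and $b=a-1$. If $a=r-1$, every $E|_\ell$ is $\OO^2\oplus\OO(1)^{r-1}$. Lemma \ref{subbundle} gives $(r-2)^2\le rc$, which is false. If $a\ge r$, then $b/c>13/5$, contrary to Lemma \ref{done}.

\textbf{Case 3:} $d=1$ and $k\ge3$. By \eqref{onPi}, the class $2\ch_2T_W$ has degree $r+b=-K_W\cdot f$ on a plane in $\Pi$. This class comes from $Y$, so it has the same degree on a plane in a general fibre of $D\to Z$. Apply Lemma \ref{pencil} to $W$ and the lines in such fibres. Since $b_2(W)=1$, we get $W=\PP^{r+b-1}$, and so $\dim Z=b+c-1$.

Then $z^{b+c}=0$, so the Segre classes of $G$ vanish in degrees above $b$. The product of the Segre and Chern polynomials of $G$ has degree at most $b+c\le\dim W$. It therefore equals $1$ as a polynomial, and $b=0$. Now $\dim Y=r+c-1$ and $-K_Y=(r+c)h$. By the Kobayashi--Ochiai theorem $Y$ is a projective space, and $W$ is linear.
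\end{proof}

From now on we assume:
\begin{equation}\label{star}
E|_\ell\text{ has exactly one trivial summand, for every $\phi$-line }\ell.
\end{equation}
Thus $j:=a-r\ge0$. Moreover $G|_f$ has exactly one trivial summand for every $\pi$-line $f\subset D$. Otherwise a trivial quotient of rank two would give a pencil of $\phi$-lines with the same projection to $Z$, against \eqref{star}. So $K|_f$ is ample of degree $b$.

\begin{proposition}\label{uniform}
We have $d\le4$ and $j\le3r/5$. There are a subbundle $K_+\subset K$ and a vector bundle $A$ on $Z$ with $K/K_+=A(h)$, and one of the following holds.
\begin{enumerate}
\item[(I)] $b=c-1$ and $K_+=0$.
\item[(II)] $b=c$ is even, and $K_+=\OO(2h-z)$ is given by a nondegenerate section of $\wedge^2(G(-h))$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d\ge2$, Theorem \ref{B} gives $b\le c(1+\frac1r)(1+\frac{2}{(r-1)^2})<c+1$. Then $d\le4$ by Lemma \ref{degree}. If $d=1$, then $b<4c/3$, by Lemma \ref{subbundle} when $j=0$ and by Lemma \ref{done} when $j>0$.

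In both cases the fibres of $D\to Z$ are covered by lines, so $c-1\le b<2(c-1)$. Also $W$ is Fano, and $\Pic D$ is generated by $h$ and $z$. If $j\ge11$, Theorem \ref{B} gives $a\le1.53(r+1)$. So $j\le3r/5$ in all cases.

For a point $x$ on a $\pi$-line $f\subset D$, let $K_+(x,f)\subset K_x$ be the fibre of the sum of the summands of $K|_f$ of degree at least two. We claim that the splitting type of $K|_f$ is constant, and that $K_+(x,f)$ does not depend on $f$.

If $d=1$, then $G$ splits on every fibre of $D\to Z$ by Lemma \ref{Pn}(i). The type is constant because the Chern classes of $G$ come from $Y$. The claim follows.

If $d\ge2$, the type is $(1,\dots,1)$ for $b=c-1$ and $(2,1,\dots,1)$ for $b=c$. In the second case $f\mapsto K_+(x,f)$ is a morphism to $\PP^{c-2}$ from a subset of $\PP^{r-1}$ cut out by $d$ equations. Any two nonempty fibres meet, since $2(d+c-2)\le r-1$. So the morphism is constant, and the claim is proved.

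We obtain a subbundle $K_+$, which is proper as $b<2(c-1)$. Lemma \ref{chains}(iii) gives $A$. If $K_+=0$, we are in case (I). Otherwise apply Lemma \ref{Pn}(ii) to the fibres of $D\to W$. It shows that $K_+=\OO(mh-z)$ with $m=b-c+2$, and that the resulting section of $(\wedge^2G)(-mh)$ is nondegenerate. Hence $b=mc/2$, that is, $(m-2)(c-2)=0$. This is case (II).
\end{proof}

\begin{proposition}\label{core}
We have $d=1$ and $j\le1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A family of curves.} Let $Z_1=\PP(A)$, with tautological class $\zeta$, and let $D_1=D\times_ZZ_1=\PP(K/K_+)$. Let $W_1\to W$ be the bundle of rank two quotients $B$ of $G$, required in case (II) to be isotropic. Then $D_1=\PP(B)$ is a $\PP^1$-bundle over $W_1$, whose fibres map to $\phi$-lines. On $D_1$ we have
\[
0\to\OO(y)\to B\to\OO(z)\to0,\qquad y=h+\zeta .
\]
The class $\sigma=\zeta+z=c_1(B)-h$ is pulled back from both $Z_1$ and $W_1$. We regard $W_1$ as a family of rational curves on $Z_1$. By adjunction their anticanonical degree is $r+j+1$.

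Put $Q=E(-z)$. Just as for \eqref{tangent}, we have on $D_1$
\begin{equation}\label{tangent1}
1+\ch T_{W_1}=\ch T_{Z_1}+e^{h-z}\ch Q^*-e^{z-y}-e^{dh-z}.
\end{equation}

\textbf{Step 2: The class $\sigma$ is nef.} Suppose not. Since $\sigma$ is ample over $Z$, the infimum $\theta$ of $(\sigma\cdot C)/(z\cdot C)$, over curves $C\subset Z_1$ with $z\cdot C>0$, is finite and negative. Take $C$ with ratio $\theta'$ close to $\theta$. On $\PP(E|_C)$ we have
\[
D\cdot(h-2z)^r=\bigl(d(a-2r)-1\bigr)\,z\cdot C<0,
\]
and likewise $(h-2z)^{r+1}<0$. So there is a curve $C'\subset D_1$ over $C$ with $h\cdot C'<2z\cdot C'$. Hence $\deg B|_{C'}<(2+\theta')\,z\cdot C'$.

On the ruled surface $\PP(B|_{C'})$, with fibre $\Phi$, the class $z-(1+\theta'/2)(z\cdot C')\Phi$ has negative square. It is therefore negative on some curve. The image of that curve in $Z_1$ has ratio less than $\theta'/(1+\theta'/2)$. For $\theta'$ close to $\theta$ this is less than $\theta$, a contradiction.

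Thus $\sigma+z$ is ample on $Z_1$, and has degree one on our curves. Let $\mathcal M$ be the space of genus zero stable maps to $Z_1$ in their class. All these maps have source $\PP^1$ and no automorphisms. By \eqref{star}, the map $W_1\to\mathcal M$ is injective. It is unramified because $H^0(\ell,T_{X/Z})=0$. So it is a closed immersion. Curves through a general point are free, so at such curves $\mathcal M$ is smooth of dimension $\dim Z_1+r+j-2$. Hence $W_1$ has codimension $j$ there.

\textbf{Step 3: A functional equation.} Let $C\subset\PP^n$ be a subvariety, and $\gamma:C\to Z_1$ a morphism with $\gamma^*\OO(z)=\OO(1)$ and $\gamma^*\sigma=0$. Let $J\subset\Gr(2,n+1)$ be a subvariety consisting of lines in $C$ on which $\gamma$ gives members of $W_1$. Let $k$ be an integer with
\[
5\le k\le n-\operatorname{codim}J,\qquad H^{2i}(C)=\CC z^i\ \text{ for } i\le k .
\]

\textbf{Claim:} $d\le2$, $2\gamma^*\ch_2T_{Z_1}=(r+j+1)z^2$, and
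\begin{equation}\label{chQ}
\gamma^*\ch Q^*\equiv\text{const}-e^{-z}-(d-1)e^{2z}-(j-2d+2)e^{z}\pmod{z^k}.
\end{equation}

In degrees at most $k$, write $\gamma^*\ch T_{Z_1}=\tau(z)$ and $\gamma^*\ch Q^*=\chi(z)$. The universal line over $J$ maps to $D_1$. On it, $z$ and $y$ are the Chern roots of the dual tautological bundle of the Grassmannian, and $h=z+y$. By \eqref{tangent1}, the class
\[
\Theta(z,y)=\tau(z)+\chi(z)e^y-e^{z-y}-e^{(d-1)z+dy}
\]
is pulled back from $J$, in degrees at most $k$. So its pushforward to $J$ vanishes. In other words, for each homogeneous part $\Theta_i$ with $i\le k$,
\[
\frac{\Theta_i(z,y)-\Theta_i(y,z)}{z-y}\cdot[J]=0\quad\text{in }H^*(\Gr(2,n+1)).
\]
This ring agrees with the ring of symmetric polynomials in $z,y$ in degrees less than $n$, and $[J]\ne0$. Hence $\Theta(z,y)=\Theta(y,z)$ as power series, in degrees at most $k$.

Apply the operator $\Delta=\partial_y^2-\partial_y$. In degrees at most $k-2$ we get
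\[
-2e^{z-y}-d(d-1)e^{(d-1)z+dy}=\Delta\tau(y)+\Delta\chi(y)\,e^z-(d-1)(d-2)e^{dz+(d-1)y}.
\]
Now apply $\partial_z^2-\partial_z$ and take the linear part. This gives $d(d-1)^2(d-2)=0$, so $d\le2$. Comparing the coefficients of $z^0$ and $z^1$ in the displayed equation then gives
\[
\Delta\tau=0,\qquad\Delta\chi=-2e^{-y}-2(d-1)e^{2y}
\]
in degrees at most $k-3$. Since $\tau'(0)=r+j+1$ and $\chi'(0)=1-j$, the claim follows.

\textbf{Step 4: Application to a cone.} Let $p\in Z_1$ be general. The fibre $S$ of $D_1$ over $p$ is a smooth hypersurface of degree $d$ in $\PP^r$, and $B|_S=\OO\oplus\OO(1)$. The map $\PP(B|_S)\to Z_1$ contracts the section given by $\OO$ to $p$. So it factors through a morphism $\gamma:C\to Z_1$, where $C\subset\PP^{r+1}$ is the cone over $S$.

Each line in $C$ gives a point of $\mathcal M$, and the lines through the vertex give points of $W_1$. The lines in $C$ are locally defined by $d+1$ equations in $\Gr(2,r+2)$. Near a line through the vertex, those giving points of $W_1$ are defined by $j$ further equations. So there is a subvariety $J$ as in Step 3 of codimension at most $d+1+j$.

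We have $r-d-j\ge5$, and the Lefschetz theorem for hypersurfaces gives the required condition on $H^*(C)$. So the claim applies with $k=5$. The cone over a line in $S$ is a plane, and on it equality holds in Lemma \ref{pencil}. Hence a dense open subset of $Z_1$ is a $\PP^{r+j}$-bundle, and our curves meeting it are lines in its fibres.

\textbf{Step 5: Application to a fibre.} Let $\Lambda=\PP^{r+j}$ be a general fibre. The members of $W_1$ lying in $\Lambda$ form a smooth closed subscheme of codimension $j$ in $\Gr(2,r+j+1)$. The universal line over it is the preimage $D_\Lambda$ of $\Lambda$ in $D_1$. So the claim applies to $\Lambda$ with $k=r$.

Let $R$ be the virtual bundle $T_\Lambda(-1)-Q^*$ on $\Lambda$, and put $j'=j-2d+2$. By \eqref{chQ},
\begin{equation}\label{cR}
c(R)\equiv(1+2z)^{d-1}(1+z)^{j'}\pmod{z^r}.
\end{equation}
The normal bundle of $D_\Lambda$ in the variety of pointed lines of $\Lambda$ has rank $j$. The relative Euler sequences show that its twist by $\OO(-y)$ has class $R+\OO((d-1)h)$. So for $i>j$,
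\[
c_i(R)+(d-1)h\,c_{i-1}(R)=0\quad\text{on }D_\Lambda .
\]
Multiply by $h^{r-2}$ and by $h^{r-1}$, and push forward to $\Lambda$. We find $c_i(R)=0$ for all $i>j$.

If $j'<0$, then $d=2$ and $j\le1$, while \eqref{cR} gives $c_2(R)=-z^2$. So $j'\ge0$, and \eqref{cR} is an equality of polynomials. Consequently, on $\Lambda$,
\[
c(Q)=\frac1{(1+z)(1-2z)^{d-1}(1-z)^{j'}} .
\]
If $j\ge2$, all coefficients of this series are positive and $\dim\Lambda\ge r+2$. Then $c_{r+2}(Q)\ne0$, although $Q$ has rank $r+1$. So $j\le1$, and $j'\ge0$ forces $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{lifts} we may assume \eqref{star}. So $d=1$ and $j\le1$. We have $X=\PP(Q)$ with tautological class $D=h-z$, and $D$ is given by a section $s$ of $Q$.

\textbf{Case 1:} $s$ vanishes nowhere.

Then $D=\PP(Q')$ with $Q'=Q/\OO$, so $D$ has two projective bundle structures. The splitting type of $G$ on $\pi$-lines is constant. So is that of $Q'$ on $\phi$-lines, by \eqref{star} and $j\le1$. That is, the two structures are mutually uniform. By \cite[Theorem 3.2]{ORS}, $D$ is rational homogeneous.

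The rational homogeneous varieties with two projective bundle structures can be read off from Dynkin diagrams; see \cite{Pas}. Here $D$ is not a product, as $b>0$. The fibre dimensions $r-1$ and $c-1$ are distinct, both are at least $2$, and $r\ge50$. This leaves three possibilities, where $\mathcal U$ is the tautological subbundle on $Z$:
\[
\begin{array}{lll}
D=\Fl(c-1,c;m), & Z=\Gr(c-1,m), & Q'^*=\OO^m/\mathcal U,\\
D=\IFl(c-1,c;2m), & Z=\IG(c-1,2m), & Q'^*=\mathcal U^\perp/\mathcal U,\\
D=\IFl(r-1,r;2m), & Z=\IG(r,2m), & Q'^*=\mathcal U^*.
\end{array}
\]
In each case $H^1(Z,Q'^*)=0$ by Bott's theorem, so $X=\PP(\OO\oplus Q')$. We obtain, respectively, Example \ref{ex2}, Example \ref{ex3} with $n$ odd, and Example \ref{ex4}.

\textbf{Case 2:} $s$ vanishes at some $q\in Z$.

Then $F=\pi^{-1}(q)\cong\PP^r$ lies in $D$, and $j=1$ by Lemma \ref{subbundle}. We first show that $Q$ is symplectic.

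Let $M=\ker(Q\to\OO(D))=\Omega_{X/Z}(D)$. On every $\phi$-line, $M$ is $\OO(1)\oplus\OO^{r-1}$. The summands $\OO(1)$ form a line subbundle $\lambda\subset M$ on the variety $\PP(K)$ of pointed $\phi$-lines. This variety contains $F\times\PP(A_q)$, and $\dim\PP(A_q)\ge1$.

By Lemma \ref{Pn}(ii), each point of $\PP(A_q)$ gives a nondegenerate element of $\wedge^2Q_q$, up to scalars. Such classes form an affine variety, so they are all equal. Hence $\lambda$ has degree zero on the fibres of $\PP(K)\to D$, and descends to a subbundle of $M|_D$. Its degrees on $\ell$ and $f$ show that $\lambda=\OO_D(-D)$.

Since $R\pi_*M=0$, we have $H^0(D,M(D))=H^0(X,M(D))=H^0(Z,\wedge^2Q)$. So $\lambda$ comes from a section $\omega$ of $\wedge^2Q$, nondegenerate at $q$. As $\det Q$ is trivial, $\omega$ is nondegenerate everywhere.

\textbf{Subcase 1:} (II) holds.

Now both $Q$ and $N^*=G(-h)$ are self-dual, so their odd Segre classes vanish. Also $r$ is odd and $c$ is even. With $n=\dim X$, we get $z^{n-i}D^i=0$ for even $i$, and $h^{n-i}D^i=0$ for odd $i$. Since $h=z+D$, the polynomial $p(x)=(z+xD)^n$ satisfies
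\[
p(-x)=-p(x),\qquad p(2-x)=p(x).
\]
Hence $p(x+2)=-p(x)$, and $p=0$. But $p(1)=h^n>0$, a contradiction.

\textbf{Subcase 2:} (I) holds.

We construct the ambient symplectic vector space. On $D$ we have
\begin{equation}\label{conormal}
0\to A\to N^*\to\OO_D(-D)\to0 .
\end{equation}
Here $A=\Omega_{D/W}(-D)$, so $A$ and $A\otimes N^*$ have no cohomology on $D$. Neither has $A(-D)$, because $R\pi_*\OO_D(-D)=0$. Tensor \eqref{conormal} with $A$ and use $R\pi_*\OO_D=\OO_Z$. We get
\begin{equation}\label{acyclic}
H^*(Z,A)=H^*(Z,A\otimes A)=0 .
\end{equation}

Thus $H^1(D,A(D))=H^1(X,A(D))=\Ext^1_Z(Q^*,A)$, and \eqref{conormal} defines an extension
\[
0\to A\to V'\to Q^*\to0
\]
on $Z$. The preimage $U\subset\pi^*V'$ of $\OO(-D)\subset\pi^*Q^*$ restricts to $\phi^*N^*$ on $D$.

Identify $Q^*$ with $Q$ by $\omega$, so that $V'^*$ is an extension of $A^*$ by $V'/A$. By \eqref{acyclic}, the map $\Ext^i(A^*,V')\to\Ext^i(A^*,V'/A)$ is bijective for all $i$. So there is a bundle $V\supset V'$, with an isomorphism $V/A\cong V'^*$ extending the inclusion of $V'/A$. It is unique up to a unique isomorphism.

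The dual $V^*$ has the same structure, after a change of sign, since $\omega$ is skew. We get a unique isomorphism $\beta:V\to V^*$ inducing the identity on $V'$ and minus the identity on $V'^*$. The map $-\beta^{\mathsf T}$ has the same properties, so $\beta$ is a symplectic form. By construction $V'=A^\perp$.

The bundle $\pi^*V$ has a filtration with quotients $U$, $M/\OO(-D)$ and $U^*$. All three are trivial on $\phi$-lines. By Lemma \ref{chains}(ii), $V$ is trivial, and we regard it as a symplectic vector space of dimension $r+2c-1$. By \eqref{acyclic}, $s$ lifts to a section of $V'$, that is, to a nonzero vector $v\in V$. Put $H=v^\perp$. Then $A\subset H$ everywhere, and $D$ is the locus where $U\subset H$.

Let $X_0\to Z_0=\IG(c-1,H)$ be the variety of Example \ref{ex3}. The pair $(A,U)$ defines a morphism $g:X\to X_0$. It covers a morphism $Z\to Z_0$ and is an isomorphism on fibres. It is finite, since $\det A^*=\OO(z)$ and $\det U^*=\OO(h)$.

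On a fibre of $D\to W$ the subspace $U$ is constant, and $A$ runs through all its hyperplanes. So the image of $Z$ contains every projected $\phi$-line of $X_0$ that it meets. By Lemma \ref{chains}(i) for $X_0$, the map $g$ is surjective. Both varieties have canonical class $-(r+1)h-(c-1)z$, so $g$ is \'etale. Since $X_0$ is Fano, it is simply connected, and $g$ is an isomorphism. This is Example \ref{ex3} with $n$ even.
\end{proof}

\end{document}
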